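# Substring complexity in polylogarithmic streaming space, with near-optimal sketches

Claude

*Autonomous unpublished manuscript*

## Abstract

The normalized substring complexity δ determines the output size of the standard dictionary compressors up to polylogarithmic factors. Becker et al. gave a sketch of $O(\varepsilon^{-3}\log n+\varepsilon^{-1}\log^2 n)$ words that approximates δ within $1\pm\varepsilon$. Computing their sketch in one pass takes $O(\sqrt n\log n)$ additional words.

We give one-pass algorithms that use $\mathrm{poly}(\varepsilon^{-1},\log n)$ space. For fixed ε, $O(\log n\log^*n)$ words suffice. We also reduce the sketch size to $O(\varepsilon^{-2}\log^3(1/\varepsilon)\log n)$ words, and prove a lower bound of $\Omega(\varepsilon^{-2}\log n)$ words. Thus the streaming space is optimal up to a factor $\log^*n$ for fixed small ε, and the sketch size is optimal up to a factor $\log^3(1/\varepsilon)$.

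## 1. Introduction

Let $d_k(S)$ be the number of distinct length-$k$ substrings of $S$. Let $d_k(S,T)$ be the number of length-$k$ strings that occur in $S$ or in $T$. Define
$$\delta(S)=\max_{k\ge1}\frac{d_k(S)}k,\qquad \delta(S,T)=\max_{k\ge1}\frac{d_k(S,T)}k .$$
The first measure comes from [17, 11]. The second was introduced in [1] to compute the normalized compression distance
$$\mathrm{NCD}_\delta(S,T)=\frac{\delta(S,T)-\min\{\delta(S),\delta(T)\}}{\max\{\delta(S),\delta(T)\}}.$$
Estimates of the three δ-values within $1\pm\varepsilon/5$ give this distance within additive error ε [1, Section 3].

**Model.** Input strings are nonempty and their letters are integers bounded by $n^{O(1)}$. As in [1], an upper bound $n$ on their length is known. We use a word RAM with $\Theta(\log n)$-bit words and assume $1/n\le\varepsilon\le1/2$. "With high probability" (w.h.p.) means with probability at least $1-n^{-c}$ on each fixed input, for any chosen constant $c$. Time per character excludes initialization and the final query.

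A *sketching scheme* summarizes each string separately, using shared and private randomness. One sketch must yield an estimate of $\delta(S)$, and two sketches an estimate of $\delta(S,T)$.

### Previous results

The best bounds I know for this problem are those of Becker, Canton, Cenzato, Kim, Kodric and Prezza [1].

- Their sketch has $O(\varepsilon^{-3}\log n+\varepsilon^{-1}\log^2n)$ words and gives a $(1\pm\varepsilon)$-approximation w.h.p.
- With random access to the string, it is computed within that space in $O(\varepsilon^{-1}\log^2n)$ time per character.
- In one pass, it is computed with $O(\sqrt n\log n)$ additional words, for $\varepsilon\ge n^{-1/2}$.

Bernardini et al. [2] give time–space trade-offs that require random access. Among later results, Kucherov and Nekrich [15] maintain δ exactly online in $O(n)$ words. Fischer [7] computes δ in $O(r)$ words from a Burrows–Wheeler transform with $r$ runs. Kosolobov [13] builds a compressed index in one pass in $O(\delta\log(n/\delta))$ words, for $\delta=\Omega(\log\log n)$. These three space bounds are nearly linear on incompressible strings.

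### New results

**Theorem 1 (polylogarithmic streaming).** A $(1\pm\varepsilon)$-approximation of $\delta(S)$ can be computed w.h.p. in one pass, with either of the following bounds:

- **(a)** $O(\varepsilon^{-3}\log n+\varepsilon^{-1}\log^2n)$ words in total, and $O(\varepsilon^{-1}\log^2n)$ worst-case time per character;
- **(b)** $O(\varepsilon^{-3}\log n+\varepsilon^{-1}\log n\log^*n)$ words in total.

Part (a) removes the random-access assumption from the main theorem of [1] at no asymptotic cost.

**Theorem 2 (nearly quadratic dependence on $1/\varepsilon$).** There is a sketching scheme with sketches of
$$O(\varepsilon^{-2}\log^3(1/\varepsilon)\log n)$$
words, including the shared randomness. W.h.p. it gives $\delta(S)$ and $\delta(S,T)$ within $1\pm\varepsilon$, and $\mathrm{NCD}_\delta(S,T)$ within $\pm\varepsilon$. A sketch is computed in one pass with $O(\varepsilon^{-2}\log^2(1/\varepsilon)\log^2n)$ words of memory and $O(\varepsilon^{-1}\log(1/\varepsilon)\log^2n)$ worst-case time per character.

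**Theorem 3 (lower bound).** Let $n$ be sufficiently large, $\varepsilon\le10^{-5}$, $0<\eta\le1/3$, and $\varepsilon^{-2}\log(1/\eta)\le n^{1/4}$. Every one-pass algorithm or sketching scheme that gives a $(1\pm\varepsilon)$-approximation with failure probability at most η needs
$$\Omega(\varepsilon^{-2}\log(1/\eta)\log n)$$
bits. This holds even for binary strings and with free shared randomness.

For comparison, counting distinct elements needs only $O(\varepsilon^{-2}\log(1/\eta)+\log n)$ bits [4].

The table summarizes the high-probability bounds, in words. The lower bounds hold for $n^{-1/9}\le\varepsilon\le10^{-5}$.

| | Becker et al. [1] | New upper bound | New lower bound |
|---|---|---|---|
| One-pass memory, fixed ε | $O(\sqrt n\log n)$ | $O(\log n\log^*n)$ | $\Omega(\log n)$ |
| Sketch size | $O(\varepsilon^{-3}\log n+\varepsilon^{-1}\log^2n)$ | $O(\varepsilon^{-2}\log^3(1/\varepsilon)\log n)$ | $\Omega(\varepsilon^{-2}\log n)$ |

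### Approach and credit

Like [1], which builds on [2, 5], we count distinct fingerprints for a grid of substring lengths. The obstacle to streaming is that a rolling fingerprint of length $k$ needs the letter read $k$ steps ago.

We replace the input by a local recoding of the same length. The recoding is local enough that its substring counts still approximate δ. Yet each of its length-$k$ windows fits in $O(\varepsilon^{-1}\log^*n)$ words, even when the input is incompressible.

The recoding is built from a locally consistent parsing, whose ingredients are known: deterministic coin tossing [6, 16] and length thresholds [3, 12]. Similar parsings appear in [13, 14]. We prove all the properties that we use.

For Theorem 2 we estimate differences between counts along a dyadic hierarchy of lengths. This is inspired by the difference estimators that Woodruff and Zhou [18] use across time. Our estimate at a given length may be poor, but only if that length is correspondingly far from attaining the maximum.

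Theorem 3 embeds $\Omega(\log n)$ independent set-union problems at different length scales of one binary string. Its final step adapts the majority encoding and augmented-indexing argument of Jayram and Woodruff [8].

### Tools

We use two results on counting distinct elements from a universe of size $n^{O(1)}$ within $1\pm\theta$.

- **[9]** $O(\theta^{-2}+\log n)$ bits and $O(1)$ worst-case update time suffice for success probability $2/3$. Taking medians gives success w.h.p. with $O(\theta^{-2}+\log n)$ words and $O(\log n)$ update time.
- **[4]** $O(\theta^{-2}\log(1/\eta)+\log n)$ bits suffice for failure probability η. This gives success w.h.p. with $O(\theta^{-2})$ words.

We also use Karp–Rabin fingerprints $\phi(w)=\sum_i w[i]x^{|w|-i}\bmod q$. Here $q=n^{O(1)}$ is a sufficiently large prime exceeding all symbols, and $x$ is uniform in $\mathbb F_q$. Two distinct strings of length $k$ collide with probability at most $k/q$. Hence, in any fixed family of $n^{O(1)}$ strings of length $O(n)$, w.h.p. no two of equal length collide.

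## 2. A recoding with compressible windows

For an input $S$, let $\bar S$ be the left-infinite string $\cdots\#\#\#S$. The symbol $\#$ is outside the input alphabet and occupies all positions $t\le0$. A *window* is a finite substring.

**Lemma 4.** There are integers $0=\tau_0<\tau_1<\dots<\tau_J\le2n<\tau_{J+1}$, with $J=O(\log n)$, and maps $\Phi_0,\dots,\Phi_J$ with the following properties. The maps are specified by $O(1)$ random words and take $O(\log n)$-bit values. Put
$$X_j^S[t]=\Phi_j\big(\bar S[t-2\tau_j\,..\,t]\big)\qquad(t\le|S|).$$

1. For any two fixed padded strings, w.h.p. there is a single decoding map that sends $X_j^S[t]$ to $\bar S[t-\tau_j]$, for both strings and all $j,t$.
2. For any integer $2\le E\le n^{O(1)}$, one can maintain the last $E\tau_{j+1}+1$ symbols of every $X_j^S$ while reading $S$. This takes $O(E\log n\log^*n)$ words and $O(\log^2n)$ worst-case time per character in total. Reporting the symbol at a fixed lag within one of these buffers costs $O(1)$ additional words and time per character.

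*Proof.* We define a sequence of parsings of an arbitrary two-sided infinite string $Z$. To apply the construction to $\bar S$, extend $\bar S$ arbitrarily to the right. The symbols $X_j^S[t]$ will not depend on the extension.

**The parsings.** A parsing partitions $\mathbb Z$ into finite intervals called *phrases*. The *name* of a phrase is its length together with the fingerprint of its contents. A *run* is a maximal sequence of consecutive phrases with the same name, and it has that name. Runs may be infinite.

At level 0 every position is a phrase. Put $\ell_j=2^{\lfloor j/16\rfloor}$. A level-$j$ run is *short* if it covers at most $\ell_j$ positions, and *long* otherwise.

To obtain level $j+1$, first colour the short runs. The initial colour of a run is its name, viewed as an $O(\log n)$-bit integer. In one round, every short run $R$ simultaneously takes the colour
$$2p+(\text{bit }p\text{ of the current colour of }R).$$
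If the preceding run is short, $p$ is the lowest bit position in which the two current colours differ. Otherwise $p=0$.

Adjacent short runs keep different colours. Indeed, equal new colours would mean that they chose the same $p$ and agreed in bit $p$, contradicting the choice made by the right-hand run. A round turns colours below $2^b$ into colours below $2b$. After a fixed number $h=O(\log^*n)$ of rounds, all colours therefore lie in $\{0,\dots,5\}$.

Call a short run a *peak* if both its neighbours are short and have smaller colours. Merge each peak and the run following it into one phrase, and keep all other phrases. Peaks are not adjacent, so the merges are disjoint. This defines level $j+1$.

Set $r_j=(h+3)\ell_j$ and $\tau_j=\sum_{i<j}r_i$. Let $J$ be the largest index with $\tau_J\le2n$. Then $J=O(\log n)$ and $\tau_{j+1}=O(h\ell_j)$. For $1\le j\le J$, level-$j$ phrases have length at most $2\ell_{j-1}\le\tau_j$. In particular, names have $O(\log n)$ bits.

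**Few runs meet an interval.** Fix a finite interval $I$, and let $M_j$ be the number of level-$j$ runs that meet it.

Among any 12 consecutive short runs, one of the ten inner runs is a peak. Otherwise the colours would strictly decrease and then strictly increase, which allows at most 11 terms.

Form $\lfloor M_j/12\rfloor$ disjoint groups of 12 consecutive runs meeting $I$. At most $|I|/\ell_j+2$ long runs meet $I$. Every group without a long run loses a run boundary at the next level. No new run boundary appears, since all positions of a level-$j$ run lie in level-$(j+1)$ phrases of one name. Hence
$$M_{j+1}\le\tfrac{11}{12}M_j+|I|/\ell_j+3.$$
We have $M_0\le|I|$, $\ \frac12 2^{j/16}\le\ell_j\le2^{j/16}$, and $\frac{11}{12}2^{1/16}<1$. Summing the geometric series gives
$$M_j=O(1+|I|/\ell_j).\tag{1}$$
This holds for every choice of the fingerprint function.

**Locality.** The *label* $Y_j[i]$ consists of the name of the level-$j$ phrase containing $i$ and the offset of $i$ in that phrase. We claim that $Y_{j+1}[i]$ is determined by $Y_j[i-r_j\,..\,i+r_j]$, by a rule independent of $i$ and $Z$.

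Run boundaries are exactly the places where the name in the label changes. So the labels within distance $\ell_j$ of $i$ show whether the run $R$ containing $i$ is long. If it is long, the label is unchanged.

If $R$ is short, we must decide whether $R$ or its predecessor is a peak. The final colour of a run depends only on that run and its $h$ predecessors, stopping at the first long run. It is therefore enough to inspect $R$, its successor, and at most $h+2$ predecessors, again stopping at the first long run. Testing whether the next run is long uses at most $\ell_j+1$ positions. All inspected positions are within distance $(h+3)\ell_j$ of $i$.

If a merge occurs, the new name and offset follow from the names and endpoints of the two runs. A run of $a$ phrases with length $b$ and fingerprint $f$ has fingerprint $f(1+x^b+\dots+x^{(a-1)b})$. This proves the claim.

By induction, $Y_j[i]$ is a fixed function $\Phi_j$ of $Z[i-\tau_j\,..\,i+\tau_j]$. Thus $X_j^S[t]=Y_j[t-\tau_j]$.

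**Decoding.** The phrase containing $t-\tau_j$ ends no later than $t$. It is therefore a window of $\bar S$ of length at most $2n$. Two padded strings have $O(n^2)$ distinct such windows. W.h.p. their names are distinct, and then a name and an offset determine a letter. This proves part 1.

**Streaming.** Within a run, the name is constant and the offset increases by one modulo the phrase length. Store each buffer as a doubly linked list with one $O(1)$-word record per run. By (1), buffer $j$ has $O(1+E\tau_{j+1}/\ell_j)=O(Eh)$ records. Initially it has one record, since a constant string undergoes no merges.

When a letter arrives, process the levels in increasing order. By locality, $X_{j+1}^S[t]$ is determined by $X_j^S[t-2r_j\,..\,t]$. This range lies in buffer $j$, because $2r_j\le E\tau_{j+1}$.

The computation inspects $O(h)$ records, performs $O(h^2)$ colour updates, and evaluates $O(1)$ powers and geometric sums by repeated doubling. It takes $O(\log n)$ time per level. A fixed lag is served by a pointer that advances by at most one record per character. ∎

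## 3. Reduction to counting, and proof of Theorem 1

We treat one input string and a pair of input strings together. Write $d_k$ and δ for the corresponding quantities. Note that $\delta\ge1$.

Each string privately chooses its padding symbol from a sufficiently large polynomial range. The maps $\Phi_j$ are shared. We condition on the high-probability events that the padding symbols differ and that Lemma 4(1) holds.

The number of distinct length-$k$ windows containing padding is exactly
$$b_k=\sum_{S}\min(k,|S|+1),$$
where the sum is over the input strings. The padded strings thus have $d_k+b_k$ distinct windows of length $k$. We have $b_k\le2k$ and $0\le b_{k+1}-b_k\le2$.

Let $E$ be the least power of two with $E\ge40/\varepsilon$. The *scales* are $K=1,2,4,\dots,2^{\lceil\log_2n\rceil}$. For each scale $K$, define:

- the *grid* $G_K$, consisting of the multiples of $\max(1,K/E)$ in $(K/2,K]$;
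- the level $j(K)$, which is the largest $j$ with $\tau_j\le K/E$;
- the error unit $\xi=\delta K/E$, used only in the analysis.

For an integer $k\in(K/2,K]$, let $p_k$ be the number of distinct length-$k$ windows in the one or two strings $X^S_{j(K)}$. These strings are left-infinite, so every window extends to the left. Hence $p_k$ is nondecreasing within a scale.

Define the *slack*
$$\Gamma_k=\delta k+b_k+6\xi-p_k .$$

**Lemma 5.** For every $k\in(K/2,K]$, we have $\Gamma_k\ge0$ and $p_k\le4\delta K$. Some grid point of some scale has $\Gamma_k\le11\xi$.

*Proof.* Let $\tau=\tau_{j(K)}\le K/E$. A recoded window of length $k$ is a function of a padded input window of length $k+2\tau$. Therefore
$$p_k\le d_{k+2\tau}+b_{k+2\tau}\le\delta k+b_k+(2\delta+4)\tau\le\delta k+b_k+6\xi\le4\delta K.$$

For the last claim, let $k^*\le n$ attain δ, and work at its scale. Decoding the recoded windows of length $k^*$ yields all padded input windows of that length, except possibly those ending in the last τ positions of a string. So $p_{k^*}\ge\delta k^*+b_{k^*}-2\tau$.

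Round $k^*$ up to a point $k\in G_K$. Then $k-k^*\le K/E$, and
$$p_k\ge p_{k^*}\ge\delta k+b_k-(\delta+2)K/E-2\tau\ge\delta k+b_k-5\xi.\qquad∎$$

The next lemma shows that an estimate may be inaccurate wherever the slack is large.

**Lemma 6.** Suppose that estimates $\tilde p_k$ satisfy
$$|\tilde p_k-p_k|\le4\xi+\Gamma_k\tag{2}$$
at every grid point. Let $\tilde\delta$ be the maximum of $(\tilde p_k-b_k)/k$ over all grid points. Then $|\tilde\delta-\delta|\le\varepsilon\delta$.

*Proof.* At every grid point, $\tilde p_k-b_k\le\delta k+10\xi$. At the point supplied by Lemma 5,
$$\tilde p_k-b_k\ge\delta k+2\xi-2\Gamma_k\ge\delta k-20\xi.$$
Finally, $20\xi\le40\delta k/E\le\varepsilon\delta k$. ∎

**Generating the windows.** By maximality of $j=j(K)$, we have $K<E\tau_{j+1}$. Thus Lemma 4 supplies both $X_j^S[t]$ and $X_j^S[t-k]$ for every $k\in G_K$.

Choose a second, independent fingerprint function, with base $y$, shared between the strings. The fingerprint of the current length-$k$ window is updated in constant time by
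$$f\leftarrow yf+X_j^S[t]-y^kX_j^S[t-k].$$
Every window occurs at one of the times $t=0,1,\dots,|S|$. W.h.p. distinct windows of the same length and scale have distinct fingerprints. We condition on this event and identify windows with their fingerprints.

There are $O(E\log n)$ grid points. All their fingerprint streams are generated with
$$O(E\log n\log^*n)\text{ words and }O(\log^2n+E\log n)\text{ time per character.}\tag{3}$$

**Proof of Theorem 1.** Feed each fingerprint stream to a distinct-elements counter with relative error $1/E$ and fresh randomness. W.h.p. every counter has error at most $p_k/E\le4\xi$, so Lemma 6 applies. The numbers $b_k$ are computed from $|S|$.

With [9], each of the $O(E\log n)$ counters uses $O(E^2+\log n)$ words and $O(\log n)$ update time. Adding (3) gives (a). With [4], each counter uses $O(E^2)$ words, which gives (b). ∎

Karayel [10] attains the space bound of [4] with counters that can be merged. With his counters, the states in part (b) for two strings also yield $\delta(S,T)$.

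## 4. Proof of Theorem 2

### 4.1 Estimating a difference of counts

Consider one or two parties and a fixed map π between sets of $O(\log n)$-bit keys. Party $i$ reads a stream of pairs $(v,\pi(v))$. Let $V_i$ be the set of keys $v$ that it sees, and let $U_i=\pi(V_i)$. Put
$$V=\bigcup_iV_i,\qquad U=\bigcup_iU_i,\qquad \Delta=|V|-|U|.$$
After its stream ends, party $i$ receives a power of two $P_i$ with $|V_i|\le P_i\le n^{O(1)}$. These numbers are fixed independently of the randomness used below. Put $P=\max_iP_i$.

**Lemma 7.** Let $s$ be a power of two with $2\le s\le n^{O(1)}$. Using $O(1)$ shared random words, each party can process its stream in $O(s)$ words and $O(\log s)$ worst-case time per item, and then output a message of $O(s\log s)$ bits, such that the following holds.

There is a random variable $Z$, determined by the shared words, with
$$\mathbb EZ=\Delta,\qquad\operatorname{Var}Z\le\Delta P/s.$$
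From the messages and the $P_i$, a decoder computes a value that equals $Z$ with probability at least $1-20/s$.

*Proof.* For $u\in U_i$, let $f_i(u)$ be the last key $v$ in stream $i$ with $\pi(v)=u$. Call it party $i$'s *representative* of $u$. Define
$$R=\bigcup_if_i(U_i),\qquad D=\{u\in U_1\cap U_2:f_1(u)\ne f_2(u)\}.$$
If there is one party, $D$ is empty. Each $u\in D$ has two preimages in $R$, and every other $u\in U$ has one. So $|R|=|U|+|D|$, and
$$\Delta=|V\setminus R|+|D|.\tag{4}$$
We estimate these two set sizes by sampling.

**The random variable.** Choose two independent hash functions $H,H'$, each from a pairwise independent family. Their values are uniform on the multiples of $2^{-B}$ in $[0,1)$. Here $B=O(\log n)$ is large enough that $2^B\ge sP$, so every threshold used below is a multiple of $2^{-B}$.

Let $\rho=\min(1,s/P)$ and
$$Z=\frac{|\{v\in V\setminus R:H(v)<\rho\}|+|\{u\in D:H'(u)<\rho\}|}{\rho}.$$
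By (4) and pairwise independence, $\mathbb EZ=\Delta$ and $\operatorname{Var}Z=\Delta(1-\rho)/\rho\le\Delta P/s$.

**The streaming state.** Each party keeps two tables. One holds the $2s+1$ distinct keys $v$ with smallest $H(v)$. The other holds the $2s+1$ distinct keys $u$ with smallest $H'(u)$. Ties are broken by key, and a table holds all keys if there are fewer than $2s+1$. A key that is rejected or evicted never enters later.

With each stored $u$, keep its current representative. With each stored $v$, keep $\pi(v)$. Also keep a dictionary containing the entry $\pi(v)\mapsto v$ for exactly those stored $v$ that are currently representatives.

When $(v,u)$ arrives, do the following.

1. Delete the dictionary entry for $u$, if there is one.
2. Update both tables. If a key $v'$ is evicted from the first table, delete any dictionary entry pointing to $v'$.
3. If $v$ is stored, insert $u\mapsto v$. If $u$ is stored, record $v$ as its representative.

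These steps preserve the stated invariants. Balanced search trees give the claimed time and space.

**The message.** Party $i$ lists the keys of each table whose hash is below $s/P_i$. The *depth* of a listed key is the largest integer $z\le2\log_2s$ for which its hash is below $2^{-z}s/P_i$. The party reports failure if a list has more than $2s$ keys, or if some depth equals $2\log_2s$.

The number of keys of $V_i$ with hash below $s/P_i$ has mean and variance at most $s$. By Chebyshev's inequality, it exceeds $2s$ with probability at most $1/s$. The maximum depth occurs with probability at most $|V_i|/(sP_i)\le1/s$. The same bounds hold for $U_i$.

So some party fails with probability at most $8/s$. Otherwise the lists contain all keys below the threshold, and no depth is truncated.

Choose a third independent hash function, pairwise independent with range of size $s^3$. Call its values *tags*. The message contains:

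- for each listed $v$, its tag, its depth, and whether it is a representative;
- for each listed $u$, its tag, its depth, and the tag of $f_i(u)$.

This takes $O(s\log s)$ bits.

**Decoding.** A key of party $i$ has hash below ρ exactly when it is listed with depth at least $\log_2(P/P_i)$. The decoder uses tags to compare the two parties' keys $v$, their keys $u$, and their representatives.

There are at most $3(2s)^2$ such comparisons. Some comparison wrongly reports equality with probability at most $12/s$. If none does, the decoder determines which sampled $v$ are representatives for neither party, and which sampled $u$ have two different representatives. It therefore computes $Z$. ∎

### 4.2 The sketch

Let $L=\log_2E$, and let $C$ be the least power of two with $C\ge64(L+1)$. Fix a scale $K$.

Each party counts its own distinct recoded windows of length $K$ within $1\pm1/3$, using [9]. It multiplies the estimate by $3/2$ and rounds up to a power of two $P_i$. W.h.p., $P_i$ is at least the party's own count and at most four times that count. We condition on this event at all scales. Lemma 5 then gives
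$$P\le4p_K\le16\delta K.\tag{5}$$

For $a\in G_K\setminus\{K\}$, let $w(a)$ be the largest power of two dividing $a$, and put $a^+=a+w(a)$. Then $a^+\in G_K$ and $K/E\le w(a)<K$.

Apply Lemma 7 with $v$ the current window of length $a^+$, and $\pi(v)$ its suffix of length $a$. The quantity estimated is
$$\Delta_a=p_{a^+}-p_a.$$
Add one further instance, indexed by $a=0$. In it, $v$ is the current window of length $K$ and π is constant. Set $w(0)=K$. The quantity estimated is $\Delta_0=p_K-1$.

In every instance $|V_i|\le P_i$, because window counts are monotone in the length. Instance $a$ uses the parameter
$$s_a=CE^2\,w(a)/K.$$
This is a power of two between $CE$ and $CE^2$.

Use independent random words for the $L+1$ possible values of $w(a)/K$. Instances with the same value reuse the same words, also across scales. Run $\Theta(\log n)$ independent repetitions of this whole collection of instances.

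The sketch consists of all the messages, the number $P_i$ for each scale, the string length, and the shared random words.

### 4.3 Accuracy

Fix $k\in G_K$. Follow the sequence $k,k^+,k^{++},\dots$ until it reaches $K$. Let $A(k)$ be the set of its terms other than $K$. The values $w(a)$ at least double along the sequence. Hence $|A(k)|\le L$, and $a^+-k<2w(a)$ for all $a\in A(k)$.

Telescoping gives
$$p_k=1+\Delta_0-\sum_{a\in A(k)}\Delta_a.\tag{6}$$
In each repetition, substitute the decoded estimates into (6). Let $\tilde p_k$ be the median over the repetitions.

The key point is that every difference in (6) is bounded in terms of its width and the slack at $k$:
$$\Delta_a\le6\delta\,w(a)+\Gamma_k.\tag{7}$$
For $a=0$, this follows from $p_K\le4\delta K$. For $a\in A(k)$, monotonicity and $\Gamma_{a^+}\ge0$ give
$$\Delta_a\le p_{a^+}-p_k\le\delta(a^+-k)+(b_{a^+}-b_k)+\Gamma_k\le(\delta+2)\,2w(a)+\Gamma_k,$$
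which implies (7).

Let $Z_a$ be the variable of Lemma 7 in one repetition. Using (5), (7) and $w(a)\ge K/E$, we get
$$\operatorname{Var}Z_a\le\big(6\delta w(a)+\Gamma_k\big)\frac{16\delta K^2}{CE^2w(a)}\le\frac{16}{C}\big(6\xi^2+\xi\Gamma_k\big)\le\frac8C(4\xi+\Gamma_k)^2.$$

The at most $L+1$ instances in (6) have distinct values of $w(a)$, so their variables $Z_a$ are independent. Thus $1+Z_0-\sum_{a\in A(k)}Z_a$ has mean $p_k$ and variance at most $(4\xi+\Gamma_k)^2/8$. By Chebyshev's inequality, its error exceeds $4\xi+\Gamma_k$ with probability at most $1/8$.

The probability that some decoded value differs from its $Z_a$ is at most $20(L+1)/(CE)\le1/8$. Each repetition therefore satisfies (2) with probability at least $3/4$.

By a Chernoff bound and a union bound, w.h.p. the medians satisfy (2) at all grid points. Lemma 6 now gives the approximation, both for one string and for a pair. Running the scheme with $\varepsilon/5$ gives the claim about $\mathrm{NCD}_\delta$.

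### 4.4 Resources

At one scale, at most $K/w$ instances have $w(a)=w$. Hence, in one repetition,
$$\sum_as_a\le(L+1)CE^2=O(E^2L^2),\qquad\log s_a=O(L).$$
There are $O(\log n)$ scales and $O(\log n)$ repetitions. This gives the following totals.

- The tables use $O(E^2L^2\log^2n)$ words.
- The messages use $O(E^2L^3\log^2n)$ bits, which is $O(E^2L^3\log n)$ words.
- The rest of the sketch uses $O(L\log n)$ words.
- Each character updates $O(E\log^2n)$ instances, in $O(L)$ time each.

These bounds dominate (3) and the cost of computing the $P_i$. Since $E=\Theta(1/\varepsilon)$ and $L=\Theta(\log(1/\varepsilon))$, Theorem 2 follows. ∎

## 5. Proof of Theorem 3

The notation in this section is independent of Sections 2–4.

Consider the following one-way communication problem with public randomness. Alice holds a binary string $S$ and Bob holds a binary string $T$, with $|S|+|T|\le n$. Alice sends one message, and Bob must approximate a quantity $\delta^*$ within $1\pm\varepsilon$.

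A sketching scheme solves this problem for $\delta^*=\delta(S,T)$. A streaming algorithm solves it for $\delta^*=\delta(ST)$, with its memory state as the message. We treat both cases together. The two quantities differ by at most 1, because at most $k-1$ windows of length $k$ cross the junction of $S$ and $T$.

### 5.1 Storing many sets in one string

Fix integers $m,\lambda\ge1$, and write $[m]=\{1,\dots,m\}$. Put $N=180m$ and $K_i=16^iN(m+N)$ for $i\in[\lambda]$. For $A\subseteq[m]$, define the concatenations
$$G_i(A)=\prod_{a\in A}0^{4K_i}\,1\,0^{K_i+a-1}\,1\,0^{4K_i},\qquad W_i=1\prod_{b=1}^N\big(0^{K_i+m+b-1}\,1\big).$$
In $G_i(A)$, an element $a$ is encoded by an isolated pair of ones at distance $K_i+a$. The string $W_i$ will force the maximum defining $\delta^*$ to occur at a length comparable to $K_i$.

**Lemma 8.** Let $A_1,\dots,A_\lambda,B\subseteq[m]$ and $i\in[\lambda]$. Set
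$$S=G_1(A_1)\cdots G_\lambda(A_\lambda)\,0,\qquad T=G_i(B)\,W_i.$$
Then $|S|+|T|=O(m^316^\lambda)$. Given $i$, the sets $A_1,\dots,A_{i-1}$, and a $(1\pm\varepsilon)$-approximation of $\delta^*$, one can compute $|A_i\cup B|$ within additive error $1260\varepsilon m+36$.

*Proof.* Write $K=K_i$ and $W=W_i$. We have $|G_j(A)|\le10mK_j$ and $|W|\le(N+1)K$. These give the length bound.

For a binary string $Z$, let $\mathcal M_k(Z)$ be the set of length-$k$ windows of $0^\infty Z0^\infty$ that contain at least two ones. Put
$$e_k=|\mathcal M_k(S)\cup\mathcal M_k(T)|.$$
Only $k+1$ binary strings of length $k$ contain at most one 1. At most $4(k-1)$ windows cross an end of $S$ or $T$. Therefore $|d_k(S,T)-e_k|\le4k$, and
$$\Big|\delta^*-\sup_ke_k/k\Big|\le5.\tag{8}$$

**Step 1: the sets contribute $O(mk)$ windows at every length.** A window in $\mathcal M_k(S)$ contains two consecutive ones at distance less than $k$. If the second of them lies in $G_j(A_j)$, their distance exceeds $K_j$. So the window meets the prefix of $S$ formed by the parts with $K_j<k$.

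That prefix has length at most $10m\cdot\frac{16}{15}k\le11mk$. Hence $|\mathcal M_k(S)|\le12mk$. The same bound holds for $G_i(B)$. At most $k$ windows cross the junction of $G_i(B)$ and $W$, so
$$|\mathcal M_k(W)|\le e_k\le|\mathcal M_k(W)|+25mk.\tag{9}$$

**Step 2: locating the maximum.** The string $W$ has $N$ pairs of consecutive ones, each at distance greater than $K$. Thus
$$|\mathcal M_k(W)|\le N\max(0,k-K),\qquad|\mathcal M_k(W)|\le(N+1)K+k.$$
Use the first bound for $k\le3K/2$ and the second for $k\ge4K$. In both ranges $|\mathcal M_k(W)|/k\le N/3$, so (9) gives $e_k/k\le85m$.

At $k=2K$, a window contains at most two ones of $W$. The $N$ distances between consecutive ones are distinct, so
$$e_{2K}\ge\sum_{b=1}^N(K-m-b)\ge NK-N(m+N)\ge(N-1)K.$$
Hence $e_{2K}/(2K)>85m$. The supremum in (8) is therefore attained in $[3K/2,4K]$.

The first bound on $|\mathcal M_k(W)|$, with (8) and (9), also gives
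$$\delta^*\le N+25m+5\le210m.\tag{10}$$

**Step 3: an exact count in this range.** Let $3K/2\le k\le4K$. No window counted by $e_k$ contains a one from $G_j(A_j)$ with $j>i$. A pair in $G_i(A_i)$ or $G_i(B)$ is at distance more than $4K$ from every other one. So the counted windows fall into three families:

- $\mathcal M_k(G_1(A_1)\cdots G_{i-1}(A_{i-1}))$, in which consecutive ones are at distance at most $K$;
- $\mathcal M_k(W)$, in which consecutive ones are at distance more than $K+m$;
- for each $a\in A_i\cup B$, the $k-K-a$ strings that have exactly two ones, at distance $K+a$.

These families are disjoint, because their distances differ. Let $f(k)$ be the total size of the first two. It is computable from the given data. With $u=|A_i\cup B|$,
$$e_k=f(k)+u(k-K)-\sum_{a\in A_i\cup B}a.$$
The last sum lies between 0 and $m^2\le k$. Define
$$F(z)=\max_{3K/2\le k\le4K}\frac{f(k)+z(k-K)}k.$$
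By (8) and Step 2, $|\delta^*-F(u)|\le6$. Every affine function in this maximum has slope at least $1/3$. So $F(z')-F(z)\ge(z'-z)/3$ whenever $z'\ge z$.

By (10), the given approximation $\tilde\delta$ satisfies $|\tilde\delta-F(u)|\le210\varepsilon m+6$. Output the $\hat u\in\{0,\dots,m\}$ that minimizes $|\tilde\delta-F(\hat u)|$. Then
$$|\hat u-u|\le3\,|F(\hat u)-F(u)|\le6(210\varepsilon m+6).\qquad∎$$

### 5.2 The information bound

We may assume $\eta\le2^{-8}$, by taking the median of a constant number of copies of the protocol if necessary.

Let $t$ be the largest odd integer for which $\gamma:=1/(32\sqrt t)$ is at least $2520\varepsilon$. It exists because $\varepsilon\le10^{-5}$, and $t=\Theta(\varepsilon^{-2})$. Set
$$Q=\lfloor1/(8\eta)\rfloor\ge32,\qquad m=\lceil\gamma^{-2}\ln(1/\eta)\rceil.$$
Then $\gamma m\ge160$, so the error in Lemma 8 is at most $\gamma m$. Also $m=O(n^{1/4})$. We can therefore choose $\lambda=\Omega(\log n)$ while keeping $|S|+|T|\le n$.

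**Encoding.** Use public randomness to choose independent uniform subsets $B_{j,y}\subseteq[m]$, for $j\in[t]$ and $y\in[Q]$. Let $X$ be a uniform $\lambda\times t$ matrix with entries in $[Q]$.

Let $A_i$ consist of the elements that belong to a majority of the $t$ sets $B_{j,X_{ij}}$, $j\in[t]$. Alice forms $S$ as in Lemma 8 and sends her message $M$.

**Recovering an entry.** Fix $X$, $i$ and $j$. For each $y$, the elements of $[m]$ belong to $A_i\cup B_{j,y}$ independently of one another.

If $y\ne X_{ij}$, the sets $A_i$ and $B_{j,y}$ are independent and uniform. The membership probability is then $3/4$.

If $y=X_{ij}$, an element is outside the union exactly when it is absent from $B_{j,y}$ and belongs to at most half of the other $t-1$ sets. This has probability $(1+\beta)/4$, where
$$\beta=\binom{t-1}{(t-1)/2}2^{-(t-1)}\ge\frac1{2\sqrt t}.$$
The membership probability is then at most $3/4-4\gamma$.

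In both cases, Hoeffding's inequality shows that $|A_i\cup B_{j,y}|$ differs from its mean by at least $\gamma m$ with probability at most $2e^{-2\gamma^2m}\le\eta$.

Suppose a decoder knows $M$, the public randomness $R$, and the first $i-1$ rows of $X$. It then knows $A_1,\dots,A_{i-1}$. For each $y\in[Q]$, it runs Bob on $T=G_i(B_{j,y})W_i$ and applies Lemma 8.

With probability at least $1-2Q\eta\ge3/4$, all $Q$ executions succeed and all $Q$ union sizes differ from their means by less than $\gamma m$. In that event, $X_{ij}$ is the only $y$ whose estimated union size is below $(3/4-2\gamma)m$.

**Counting information.** Order the entries of $X$ row by row. By Fano's inequality,
$$H(X_{ij}\mid M,R,\text{earlier entries})\le1+\tfrac14\log_2Q\le\tfrac12\log_2Q.$$
The entries of $X$ are uniform, independent of one another, and independent of $R$. The chain rule gives
$$H(M)\ge I(X;M\mid R)\ge\tfrac12\lambda t\log_2Q=\Omega\big(\varepsilon^{-2}\log(1/\eta)\log n\big).$$
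This proves Theorem 3. ∎

## 6. Remaining gaps

For success w.h.p. and ε in the range of Theorem 3, the sketch size is now determined up to a factor $O(\log^3(1/\varepsilon))$. For fixed small ε, the one-pass memory is determined up to a factor $O(\log^*n)$.

When ε tends to zero, the one-pass memory bound of Theorem 2 exceeds the lower bound by a factor $O(\log n\log^2(1/\varepsilon))$. The factor $\log n$ arises because the tables in Lemma 7 hold full fingerprints until the stream ends. Whether this is necessary remains open.
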